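\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathfrak R}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Nonnegatively curved metrics and quotients of tori]
{Moduli spaces of nonnegatively curved metrics and quotients of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be any closed nonnegatively curved manifold, or any open one whose soul has no nowhere zero normal field. We prove that the quotient of a torus by any group of permutations of its circle factors is a homotopy retract of the moduli space of complete nonnegatively curved metrics on $N\times M$, for a suitable closed simply connected $M$. In particular, already for simply connected manifolds, closed or open, every sphere occurs as a homotopy retract of such a moduli space, and the integral cohomology ring of every finite connected complex occurs as a quotient of its cohomology ring.
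\end{abstract}
\maketitle

\section{Introduction}

All manifolds are $C^\infty$, and spaces of metrics and diffeomorphisms carry the topology of smooth convergence on compact sets. For a connected manifold $Q$ we write $\RR(Q)$ for the space of complete Riemannian metrics and $\RR_{K\ge0}(Q)$ for the subspace of metrics of nonnegative sectional curvature. A diffeomorphism $\phi$ acts by $\phi\cdot g=(\phi^{-1})^*g$. The orbit spaces $\MM(Q)$ and $\MM_{K\ge0}(Q)$ are the \emph{moduli spaces}.

The space $\MM_{K\ge0}(Q)$ can have infinitely many path-components, both for open $Q$ \cite{KPT,BKS} and for closed $Q$ \cite{DKT}. Belegradek, Farrell and Kapovitch \cite{BFK} found nonzero higher homotopy groups of $\RR_{K\ge0}(U\times S^m)$ for certain open manifolds $U$. Their classes vanish in the moduli space, and they left open the problem of detecting $\pi_k\MM_{K\ge0}$ for $k\ge1$. Tuschmann and Wiemeler \cite{TW} obtained nonzero rational homotopy groups for products with tori, by retracting onto the moduli space of flat tori; see also \cite{FJ}. Their method rests on the splitting theorem, and they asked for simply connected examples, in the setting of nonnegative Ricci curvature. Related published results in the simply connected case concern scalar curvature \cite{BHSW}, observer moduli spaces \cite{BWW,Her}, or Ricci flat orbifold metrics \cite{Deg}.

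Following \cite{BFK}, an open manifold is \emph{indecomposable} if for some complete metric of $K\ge0$ the normal bundle of a soul has no nowhere zero section. A space $Y$ is a \emph{homotopy retract} of $Z$ if the identity of $Y$ is homotopic to a map that factors through $Z$. A subgroup $W$ of the symmetric group $S_s$ acts on $T^s=\R^s/\Z^s$ by permuting coordinates. Our main result is the following.

\begin{thm}\label{main}
Let $N$ be a connected manifold that is either closed and admits a metric of $K\ge0$, or open and indecomposable. For every $s\ge1$ and every $W\le S_s$ there is a closed simply connected manifold $M$ such that $T^s/W$ is a homotopy retract of $\MM_{K\ge0}(M\times N)$.
\end{thm}

The manifold $M$ is an explicit quotient of a product of spheres by a torus, and it depends only on $W\le S_s$ and $\dim N$. Taking $N$ to be a point or $TS^2$ gives closed or open simply connected examples. The theorem also applies to all the manifolds $U$ of \cite[Theorem 1.2]{BFK}.

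No localization is involved in Theorem~\ref{main}, and the spaces $T^s/W$ are varied enough to carry any prescribed integral cohomology classes. This has the following consequences.

\begin{thm}\label{app}
Let $N$ be as in Theorem~\ref{main}. In each of the statements below, $M$ denotes a suitable closed simply connected manifold and $\MM=\MM_{K\ge0}(M\times N)$.
\begin{enumerate}
\item Any given finite product of spheres of positive dimension and complex projective spaces is a homotopy retract of $\MM$.
\item Any given finite connected CW complex $X$ has a map $X\to\MM$ that is surjective on $H^*(-;\Z)$, and on $H^k(-;\Z_p)$ for all $k\ge3$ and all primes $p$.
\item Let $A_1,\dots,A_m$ be given finite direct sums of copies of $\Z$ and of cyclic groups of prime order, with $A_1$ and $A_2$ torsion-free. Then at some basepoint $A_k$ is a retract of $\pi_k\MM$ for every $k\le m$.
\end{enumerate}
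\end{thm}

Thus the fundamental group of the moduli space of a simply connected manifold can retract onto $\Z^s$ for any $s$, and all homotopy groups of a given sphere can occur as summands in the homotopy of one moduli space. When $N$ is closed, the retraction is defined on the moduli space of all metrics. Hence both theorems also hold for nonnegative Ricci curvature, and part (1) with $S^3$ answers the question in \cite{TW}.

The method has limitations. The dimension of $M$ is very large, and only one path-component of the moduli space is treated. We do not show that every finite complex is a homotopy retract, and we produce no torsion in $\pi_1$ or $\pi_2$. For open $N$ indecomposability is needed because we use the continuity of souls proved in \cite{BFK}.

\medskip
\noindent{\bf Structure of the paper.} Section~\ref{geom} describes $M$ and states the geometric input, a family of nonnegatively curved metrics parametrized by $T^s/W$. The family is constructed in Section~\ref{cheeger}. In Section~\ref{top} we deduce Theorem~\ref{main} from the existence of a homomorphism $\Diff(M\times N)\to\Z^s\rtimes W$, which is built in Sections~\ref{coh} and~\ref{index}. Theorem~\ref{app} is proved in Section~\ref{retracts}.

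\medskip
\noindent{\bf Sources.} The metrics come from Cheeger's construction \cite{Che}, written in terms of inverse metrics; see \cite{Zil} for an account. The gauge transformations are the Clifford multiplications of \cite{ABS}. The idea of retracting a moduli space onto the orbit space of a proper action of a discrete group is taken from \cite{TW}. Detecting diffeomorphisms by characteristic classes of mapping tori is classical, as is the use of $3$-torsion to exclude orientation reversal; compare \cite{Sul} and \cite{Mul}, respectively.

\section{Geometric ingredients of Theorem~\ref{main}}\label{geom}

Fix $W\le S_s$ and an integer $\nu\ge0$, which will bound $\dim N$. Set
\[
d=\nu^2+\nu+2,\qquad D=4d-1+\nu,\qquad q=s+1+|W|.
\]
The manifold $M$ will be a bundle with base $B$ and fiber $F$. The base is chosen so that its orientation cannot be reversed, and the fiber so that it remembers the group $W$.

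Let $C$ be a circle with standard character $z$, and consider the unitary representations
\[
V_1=z^2\oplus z^3\oplus z^{\oplus(d-2)},\qquad V_2=z^{\oplus(d+1)}.
\]
Then $C$ acts freely on the product of unit spheres $\hat B=S(V_1)\times S(V_2)$. Put $B=\hat B/C$. Let $L$ be the line bundle associated with $z$, on $B$ or on $\C P^d=S(V_2)/C$, and let $t=c_1(L)$. Thus $B$ is the $(4d-1)$-dimensional sphere bundle of
\[
\eta=L^2\oplus L^3\oplus L^{\oplus(d-2)}\longrightarrow\C P^d,\qquad e(\eta)=6t^d.
\]
It is simply connected, and it is spin because $c_1(\C P^d)+c_1(\eta)$ is even.

The group $G=U(V_1)\times U(V_2)\times U(1)$ acts transitively on $\hat B$ through its first two factors. We embed $C$ in $G$ by means of $V_1$, $V_2$ and $z$.

\begin{lem}\label{beta}
For arbitrarily large $n$ there are homomorphisms $\rho_0,\rho_1\colon G\to U(n)$ and a smooth map $\beta\colon\hat B\to U(n)$ with these properties.
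\begin{enumerate}
\item[(i)] $\rho_0|_C=\rho_1|_C=z^{w_1}\oplus\dots\oplus z^{w_n}$, where the multiset $\{w_j\}$ is invariant under change of sign.
\item[(ii)] $\beta(gb)=\rho_1(g)\beta(b)\rho_0(g)^{-1}$ for $g\in G$ and $b\in\hat B$.
\item[(iii)] Let $\xi=\hat B\times_C\C^n=\bigoplus_j L^{w_j}$, and let $\zeta\to B\times S^1$ be the mapping torus of the automorphism of $\xi$ defined by $\beta$. Then $\ch\zeta-\ch\xi$ is a generator of $H^{4d}(B\times S^1;\Z)$.
\end{enumerate}
\end{lem}

Fix such data with $n>2(D+2q)$. Let $L_i$ be the hyperplane bundle of the $i$th factor of $(\C P^{n-1})^s$. For $\sigma\in W$ set $L_\sigma=\bigotimes_{i=1}^s L_{\sigma(i)}^{\otimes i}$. Let $F$ be the bundle of lines
\[
F=P\Big(\C^{n+1}\oplus\bigoplus_{\sigma\in W}L_\sigma\Big)\longrightarrow(\C P^{n-1})^s,
\]
and let $H$ be its hyperplane bundle. Then $F$ is the quotient of
\[
\hat F=(S^{2n-1})^s\times S(\C^{n+1}\oplus\C^W)
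\]
by a free linear action of $T^{s+1}$. The product of round metrics descends to a metric of $K\ge0$ on $F$.

We call the first $s$ factors of $\hat F$ the \emph{slots}. The group $U(n)^s$ acts on the slots. An element $\sigma\in W$ moves slot $i$ to slot $\sigma(i)$ and acts on $\C^W$ by left translation. This defines an isometric holomorphic action of $U(n)^s\rtimes W$ on $F$. For an element $a$ of $U(n)$ or of its Lie algebra, $a_i$ denotes its action in slot $i$.

Let $C$ act on every slot through $\rho_0$, and define
\[
M=(\hat B\times F)/C.
\]
This is a closed simply connected manifold. By (i) and (ii), the commuting diffeomorphisms
\[
\hat\tau_i(b,y)=(b,\beta(b)_i\,y)
\]
of $\hat B\times F$ descend to diffeomorphisms $\tau_i$ of $M$. The group $W$ also acts on $M$, and $\sigma\tau_i\sigma^{-1}=\tau_{\sigma(i)}$. Hence
\[
\Gamma=\Z^s\rtimes W
\]
acts on $M$, with the basis vector $e_i$ acting as $\tau_i^{-1}$. It also acts affinely on $\R^s$, with orbit space $T^s/W$. The geometric part of the proof is the following theorem.

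\begin{thm}\label{family}
There is a continuous $\Gamma$-equivariant map $\R^s\to\RR_{K\ge0}(M)$.
\end{thm}

\section{Clifford multiplication and Cheeger deformations}\label{cheeger}

\begin{proof}[Proof of Lemma~\ref{beta}]
For a unit vector $v$ in a Hermitian space $V$, the operator $\operatorname{cl}(v)=v\wedge\cdot-\iota_v$ on $\Lambda^*V$ is unitary and odd, and it depends $U(V)$-equivariantly on $v$. In the representation ring of $C$, the graded modules $\Lambda^*V_1$ and $\Lambda^*V_2$ represent
\[
(1-z)^d(1+z)(1+z+z^2)\qquad\text{and}\qquad(1-z)^{d+1}.
\]
Choose $\Z_2$-graded unitary representations $P_1,P_2$ of the last factor of $G$ that represent
\[
(1-z)^d\qquad\text{and}\qquad-(1-z)^{d-1}(1+z)(1+z+z^2).
\]
The graded $G$-module $E=P_1\otimes\Lambda^*V_1\oplus P_2\otimes\Lambda^*V_2$ then represents zero over $C$. So its even and odd parts $E^+$, $E^-$ are isomorphic $C$-modules.

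Choose a representation $R$ of the last factor of $G$ such that $E^+\oplus R$ has large dimension $n$ and symmetric $C$-weights. Identify both modules $E^\pm\oplus R$, unitarily and $C$-equivariantly, with the same diagonal $C$-module $\C^n$. The two $G$-actions become $\rho_0$ and $\rho_1$. Set
\[
\beta(v_1,v_2)=(1\otimes\operatorname{cl}(v_1))\oplus(1\otimes\operatorname{cl}(v_2))\oplus\id_R\colon\ E^+\oplus R\to E^-\oplus R.
\]
Properties (i) and (ii) hold by construction.

The class $\zeta-\xi$ is the suspension of a class $[\beta]\in K^{-1}(B)$. Its coboundary in $K^0(D\eta,B)$, where $D\eta$ is the disk bundle, is up to sign the difference class of $\beta$. The last two summands of $\beta$ are isomorphisms of bundles over $\C P^d$, so they contribute nothing. The first summand contributes $(1-L)^d$ times a $K$-theory Thom class of $\eta$ \cite{ABS}. Since $t^{d+1}=0$, the Chern character of this product is a generator of $H^{4d}(D\eta,B;\Z)$.

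The coboundary $H^{\rm odd}(B;\Q)\to H^{\rm even}(D\eta,B;\Q)$ is injective, and it takes an orientation class of $B$ to such a generator. Hence $\ch[\beta]$ is an orientation class of $B$, which is (iii).
\end{proof}

We describe a metric by its \emph{cometric}, the dual inner product on covectors. For a vector field $Y$ we write $Y^2=Y\otimes Y$. Fix a bi-invariant metric on $G$ and an orthonormal basis $Y_1,Y_2,\dots$ of its Lie algebra.

Suppose $G$ acts isometrically on a manifold $Z$ with cometric $\mathbf q$ of $K\ge0$, and denote the action fields again by $Y_a$. Then
\begin{equation}\label{ch}
\mathbf q+\lambda\sum_aY_a^2\quad\text{has $K\ge0$ for every $\lambda\ge0$.}
\end{equation}
Indeed, for $\lambda>0$ this is the cometric for which the action map $G\times Z\to Z$ is a Riemannian submersion, when the metric of $G$ is divided by $\lambda$ \cite{Che}.

\begin{proof}[Proof of Theorem~\ref{family}]
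For $Y$ in the Lie algebra of $G$ consider three $\mathfrak u(n)$-valued functions on $\hat B$:
\[
\omega^0(Y)=0,\qquad\omega^{1/2}(Y)=\rho_0(Y),\qquad\omega^1(Y)=\rho_0(Y)-\beta^{-1}\rho_1(Y)\beta.
\]
For $\epsilon\in\{0,\frac12,1\}^s$ lift the action field of $Y$ from $\hat B$ to $\hat B\times F$ by
\[
Y^\epsilon=Y+\sum_i\omega^{\epsilon_i}(Y)_i,\qquad\text{and put}\qquad\mathbf q_\epsilon=\sum_a(Y_a^\epsilon)^2.
\]
By (ii), the map $Y\mapsto Y^\epsilon$ is $G$-equivariant when $G$ acts on all slots through $\rho_0$. Hence $\mathbf q_\epsilon$ is $C$-invariant.

Differentiating (ii) gives $Y\beta=\rho_1(Y)\beta-\beta\rho_0(Y)$. Therefore pushing $Y^\epsilon$ forward by $\hat\tau_i$ replaces the term $\omega$ in slot $i$ by $\rho_1(Y)+\beta(\omega-\rho_0(Y))\beta^{-1}$, and leaves the other terms unchanged. In particular, in slot $i$,
\begin{equation}\label{push}
\omega^{1/2}(Y)\longmapsto\rho_1(Y),\qquad\omega^1(Y)\longmapsto0.
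\end{equation}

For $x\in[0,1]^s$ and $0<\lambda<\frac12$ define $\epsilon(x,\lambda)$ as follows. Its $i$th entry is $0$ if $x_i<\lambda$, is $1$ if $x_i>1-\lambda$, and is $\frac12$ otherwise. With $\mathbf q_F$ the cometric of $F$, set
\[
\mathbf q(x)=\mathbf q_F+\int_0^{1/2}\mathbf q_{\epsilon(x,\lambda)}\,d\lambda.
\]
The integral is a linear combination of the finitely many $\mathbf q_\epsilon$, with coefficients continuous in $x$. A nonzero covector annihilated by $\mathbf q_F$ is pulled back from $\hat B$, and every $\mathbf q_\epsilon$ is positive on it because $G$ is transitive on $\hat B$. Thus $\mathbf q(x)$ is a $C$-invariant cometric depending continuously on $x$.

We claim that it has $K\ge0$. Fix $x$ and let $J=\{i:x_i>\frac12\}$. For $I\subset\{1,\dots,s\}$ let $G_I$ be the action of $G$ on $\hat B\times F$ that is
\begin{itemize}
\item the given one on $\hat B$,
\item $\rho_0$ on the slots in $I\setminus J$ and $\rho_1$ on the slots in $I\cap J$,
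\item trivial on the remaining slots.
\end{itemize}
Let $\mathbf p_I$ be the sum of the squares of its action fields. The entry $\epsilon_i(x,\lambda)$ is never $0$ for $i\in J$, and never $1$ for $i\notin J$. So by (\ref{push}), the diffeomorphism $\prod_{i\in J}\hat\tau_i$ pushes $\mathbf q_{\epsilon(x,\lambda)}$ to $\mathbf p_{I(\lambda)}$, where $I(\lambda)=\{i:\lambda\le x_i\le1-\lambda\}$. These sets are nested. Hence $\mathbf q(x)$ is isometric to
\begin{equation}\label{chain}
\mathbf q_F+\lambda_1\mathbf p_{I_1}+\dots+\lambda_m\mathbf p_{I_m},\qquad I_1\subset\dots\subset I_m,\quad\lambda_j>0.
\end{equation}

If $I'\subset I$, then $G_I$ preserves $\mathbf p_{I'}$. Indeed, an element of $G$ acts under $G_I$ as it does under $G_{I'}$, followed by a transformation of the slots in $I\setminus I'$, and the latter commutes with $G_{I'}$. Every $G_I$ also preserves $\mathbf q_F$.

For $\delta>0$ the cometric $\mathbf q_F+\delta\mathbf p_\varnothing$ is the product of $F$ with a normal homogeneous metric on $\hat B$, so it has $K\ge0$. Apply (\ref{ch}) successively to $G_{I_1},\dots,G_{I_m}$, and let $\delta\to0$. This shows that (\ref{chain}) has $K\ge0$, as claimed.

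By O'Neill's formula, $\mathbf q(x)$ descends to a metric $g_x\in\RR_{K\ge0}(M)$. The construction is symmetric in the slots, so $g_{\sigma x}=\sigma\cdot g_x$ for $\sigma\in W$. If $x_i=0$, then $\epsilon_i(x,\lambda)=0$ and $\epsilon_i(x+e_i,\lambda)=1$ for all $\lambda$. So (\ref{push}) gives $g_{x+e_i}=\tau_i^{-1}\cdot g_x$. Therefore $x\mapsto g_x$ extends from the cube to a continuous $\Gamma$-equivariant map on $\R^s$.
\end{proof}

\section{Topological ingredients of Theorem~\ref{main}}\label{top}

In this section we prove Theorem~\ref{main}, using the following result, which involves no curvature and is established in Section~\ref{index}.

\begin{thm}\label{hom}
Let $N$ be a closed connected manifold such that $\dim N\le\nu$ and $H_1(N;\Z)$ is torsion-free. Then there is a continuous homomorphism $\chi\colon\Diff(M\times N)\to\Gamma$ with $\chi(\gamma\times\id_N)=\gamma$ for all $\gamma\in\Gamma$.
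\end{thm}

\begin{lem}\label{slice}
Let $Q$ be a closed connected manifold and let $\chi\colon\Diff Q\to\Gamma$ be a continuous homomorphism. Then there is a continuous map $r\colon\RR(Q)\to\R^s$ with $r(\phi\cdot g)=\chi(\phi)r(g)$.
\end{lem}

\begin{proof}
The isometry group $I_g$ of a metric $g$ is compact. So $\chi(I_g)$ is finite and fixes a point $p_g\in\R^s$. By Ebin's slice theorem \cite{Ebi}, $g$ has an invariant open neighborhood of the form $\Diff Q\times_{I_g}S_g$. On it, $[\phi,g']\mapsto\chi(\phi)p_g$ is a continuous equivariant map to $\R^s$. The space $\MM(Q)$ is metrizable (see \cite[Lemma 2.1]{BG} or \cite[Section 3]{FJ}), and $\Gamma$ acts affinely. So these maps can be combined by a partition of unity on $\MM(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\nu=\dim N$, and fix $g_N\in\RR_{K\ge0}(N)$. By Theorem~\ref{family}, the product metrics $g_x+g_N$ define a map
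\[
j\colon T^s/W\to\MM_{K\ge0}(M\times N).
\]
We must find a left homotopy inverse.

Suppose first that $N$ is closed and $H_1(N;\Z)$ is torsion-free. Let $r$ be given by Theorem~\ref{hom} and Lemma~\ref{slice}. It descends to a map $\MM(M\times N)\to T^s/W$. The self-map $x\mapsto r(g_x+g_N)$ of $\R^s$ is $\Gamma$-equivariant, and so is the straight line homotopy from it to the identity. Hence $r$ induces a left homotopy inverse of $j$.

Next let $N$ be any closed manifold of $K\ge0$. By \cite{CG}, $\pi_1N$ has a finitely generated free abelian subgroup of finite index. The intersection of all subgroups of that index is a characteristic free abelian subgroup of finite index. Let $N'$ be the corresponding cover. Every diffeomorphism of $M\times N$ lifts to $M\times N'$, so lifting metrics defines a continuous map $\MM(M\times N)\to\MM(M\times N')$. It carries $j$ to the corresponding map for $N'$, and the first case applies.

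Finally let $N$ be open and indecomposable, and let $S$ be the soul of $g_N$. Then $V=M\times N$ is indecomposable \cite[Section 3]{BFK}. By \cite[Theorem 2.1]{BFK}, each metric in $\RR_{K\ge0}(V)$ has a unique soul, and the soul depends continuously on the metric as a smooth submanifold. Hence the metrics with soul diffeomorphic to $M\times S$ form an open and closed subset of $\MM_{K\ge0}(V)$. Restriction to the soul maps this subset continuously to $\MM(M\times S)$. The soul of $g_x+g_N$ is $M\times S$ with the metric $g_x+g_N|_S$, so the closed case gives a left homotopy inverse of $j$ on this subset. Extend it by a constant on the complement.
\end{proof}

\section{Diffeomorphisms and the cohomology of $M\times N$}\label{coh}

In this section and the next, $N$ is as in Theorem~\ref{hom} and $Q=M\times N$. Let $\iota\colon M\to Q$ be the inclusion of a slice. The bundles $L,L_i,H$ induce line bundles on $M$ and $Q$, which we denote by the same letters. Set
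\[
u_i=c_1(L_i),\qquad h=c_1(H),\qquad a_\sigma=\sum_{i=1}^s i\,u_{\sigma(i)}.
\]
The group $H^2(Q;\Z)$ is torsion-free, so identities in it can be checked rationally.

The projection $M\to B$ is a tower of projective bundles. Its vertical tangent bundle $T^v$ is a complex bundle, of rank $f$ say, with stable Chern roots
\begin{equation}\label{roots}
u_i+w_jt,\qquad h\ \ (n+1\text{ times}),\qquad h+a_\sigma.
\end{equation}
Put $c=c_1(T^v)$. Since $\sum w_j=0$, the class $c$ is a $W$-invariant linear combination of $u_1,\dots,u_s,h$. Since $B$ is spin, $c$ reduces to $w_2(M)$.

The Gysin sequence and the projective bundle formula give the following facts.
\begin{enumerate}
\item[(a)] In degrees $\le2d-2$, the cohomology of $M$ with coefficients in any field is the polynomial algebra on $t,u_1,\dots,u_s,h$.
\item[(b)] In degrees $<2n$, the ring $H^*(Q;\Q)$ agrees with $H^*(B\times N;\Q)\otimes\Q[u_1,\dots,u_s,h]$. Rationally, $t^{d-1}\ne0$ and $t^d=0$.
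\item[(c)] $H^{2d}(B;\Z)=\Z_6$, and $H^{2d-1}(M;\Z_3)$ is spanned by one class $y$, whose Bockstein is $t^d\ne0$. The top mod $3$ cohomology of $M$ is generated by $yt^d$ times a monomial in $u_1,\dots,u_s,h$.
\end{enumerate}

Let $\pi$ be an involution of the standard basis of $\C^n$ that exchanges the $C$-weights $w$ and $-w$. Define two involutions of $\hat B\times\hat F$.
\begin{itemize}
\item $\kappa_B$ is complex conjugation on $\hat B$, is $\pi$ in each slot, and fixes the last sphere.
\item $\kappa_F$ fixes $\hat B$, is $\pi$ composed with conjugation in each slot, and is conjugation on the last sphere.
\end{itemize}
Both normalize $C\times T^{s+1}$ and so descend to $M$. The first negates $t$, fixes $u_i$ and $h$, and preserves orientation. The second fixes $t$, negates $u_i$ and $h$, and has degree $(-1)^f$. They commute with each other and with $W$. The finite group
\[
\Pi=\langle\kappa_B\rangle\times\langle\kappa_F\rangle\times W
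\]
acts on $Q$, and acts faithfully on the span of $t,u_1,\dots,u_s,h$. Let $\mathcal G_0\le\Diff Q$ be the subgroup that fixes these classes.

\begin{lem}\label{rigid}
$\Diff Q=\mathcal G_0\rtimes\Pi$.
\end{lem}

\begin{proof}
We must show that any $\phi\in\Diff Q$ acts on $t,u_1,\dots,u_s,h$ as some element of $\Pi$ does.

Write $\phi^*t=v+at+b$, where $v$ is in the span of $u_1,\dots,u_s,h$, where $a\in\Z$, and where $b\in H^2(N)$. We use (b). From $(\phi^*t)^d=0$ we get $v=0$. Since $b^{d-1}=0$ and $(\phi^*t)^{d-1}\ne0$, we get $a\ne0$. The component of $(\phi^*t)^d$ in $H^{2d-2}(B)\otimes H^2(N)$ is $da^{d-1}t^{d-1}b$, so $b=0$. As $t$ is primitive, $\phi^*t=\pm t$.

Let $r_1,\dots,r_q$ be the classes $u_i$, $h$ and $h+a_\sigma$. Give them the multiplicities $m_j=n$, $n+1$ and $1$, respectively. The squares $r_j^2$ are distinct and nonzero. Write $\phi^*r_j=r_j'+b_j$, with $r'_j$ in the span of $u_1,\dots,u_s,h$ and $b_j\in H^2(B\times N)$.

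Let $D<k\le D+2q$. Then $\dim(B\times N)<4k<2n$. So the degree $4k$ part of $\ch(TQ\otimes\C)$ is a nonzero multiple of the sum of the $2k$th powers of the roots (\ref{roots}), and $\phi^*$ fixes this sum. Compare components in $H^0(B\times N)\otimes\Q[u,h]$ and in $H^2(B\times N)\otimes\Q[u,h]$. Using $\sum w_j=0$, we obtain
\[
\sum_jm_j(r_j')^{2k}=\sum_jm_jr_j^{2k},\qquad\sum_jm_jb_j(r_j')^{2k-1}=0.
\]
These hold for $2q$ consecutive values of $k$. Apply the Vandermonde determinant over the field $\Q(u_1,\dots,u_s,h)$. The first identity shows that the $(r_j')^2$ are a permutation of the $r_j^2$ that preserves multiplicities. The second then shows that all $b_j$ vanish.

Thus $\phi^*h=\pm h$, and after composing with $\kappa_F$ we may assume that $\phi^*h=h$. Also $\phi^*u_i=\pm u_{\alpha(i)}$ for some $\alpha\in S_s$, and $\phi^*(h+a_1)=h+a_\sigma$ for some $\sigma\in W$. The last equation reads $\sum\pm i\,u_{\alpha(i)}=\sum i\,u_{\sigma(i)}$. Hence all the signs are positive and $\alpha=\sigma\in W$.
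\end{proof}

Orient $M$, and define a linear functional on $H^{\rm odd}(Q;\Q)$ by
\[
\ell(\alpha)=\big\langle\iota^*\alpha\cup e^{c/2}\hat A(M),[M]\big\rangle.
\]

\begin{lem}\label{chiral}
$\ell\circ\phi^*=\ell$ for every $\phi\in\mathcal G_0$.
\end{lem}

\begin{proof}
Let $\bar\phi\colon M\to M$ be $\phi\circ\iota$ followed by the projection to $M$. We claim that, with coefficients in any field,
\begin{equation}\label{bar}
\iota^*\phi^*=\bar\phi^*\iota^*.
\end{equation}
Both sides are ring homomorphisms, and they agree on classes pulled back from $M$. Let $v$ be a class of positive degree pulled back from $N$. Then $\iota^*v=0$. Also $(\iota^*\phi^*v)^{\nu+1}=0$, and this power has degree at most $\nu(\nu+1)\le2d-2$. So $\iota^*\phi^*v=0$ by (a). The K\"unneth formula now gives (\ref{bar}).

It follows from (\ref{bar}) that $\deg\bar\phi$ is multiplicative in $\phi$, so $\deg\bar\phi=\pm1$. The map $\bar\phi^*$ fixes $t,u_i,h$. By (c) it therefore fixes $y$, and hence the top mod $3$ class. Thus $\deg\bar\phi=1$.

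Finally, $\bar\phi^*$ fixes $c$, and by (\ref{bar}) it fixes $\hat A(M)=\iota^*\hat A(Q)$. Together with (\ref{bar}) this proves the lemma.
\end{proof}

\section{An index for mapping tori}\label{index}

For $1\le i\le s$ consider the following Laurent polynomial in $L$ and $L_i$:
\[
\theta_i=L_i^{1-n}\prod_{j=1}^n(L_i-L^{w_j}).
\]
It vanishes in $K^0(Q)$. Indeed, $L_i^{-1}$ is a subbundle of $\xi$, so $\xi\otimes L_i$ has a nowhere zero section, and the weights $w_j$ are symmetric.

Let $\phi\in\mathcal G_0$, with mapping torus $Q_\phi$. The Wang sequence
\[
H^{*-1}(Q)\xrightarrow{\ \phi^*-1\ }H^{*-1}(Q)\xrightarrow{\ \partial\ }H^*(Q_\phi)\longrightarrow H^*(Q)\xrightarrow{\ \phi^*-1\ }H^*(Q)
\]
shows that $L$ and $L_i$ extend to $Q_\phi$. Choose extensions. Then $\theta_i\in K^0(Q_\phi)$ restricts to zero on $Q$, so $\ch\theta_i=\partial\delta$ for some $\delta\in H^{\rm odd}(Q;\Q)$. Define
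\[
\ind_i(\phi)=\ell(\delta).
\]
By Lemma~\ref{chiral} this does not depend on the choice of $\delta$.

It does not depend on the extensions either. Changing an extension changes its first Chern class by $\partial\alpha$, with $\alpha\in H^1(Q)$. Since $\partial\alpha\cup\gamma=\pm\partial(\alpha\cup\gamma|_Q)$, this changes $\delta$ by an element of the ideal generated by $H^1(Q)$. The functional $\ell$ vanishes on that ideal because $H^1(M)=0$. In particular, $\ind_i(\phi)$ depends only on the isotopy class of $\phi$.

\begin{lem}\label{add}
The map $\ind=(\ind_1,\dots,\ind_s)$ is a homomorphism $\mathcal G_0\to\Z^s$. For $\gamma\in\Pi$ with component $\sigma\in W$,
\[
\ind(\gamma\phi\gamma^{-1})=\sigma\cdot\ind(\phi).
\]
\end{lem}

\begin{proof}
By the Wang sequence in $K$-theory, $\delta$ can be taken to be the Chern character of an element of $K^{-1}(Q)$. Then $\ell(\delta)$ has the form $\langle\ch(E)e^{c/2}\hat A,[M\times S^1]\rangle$ for some $E\in K^0(M\times S^1)$. This is an integer by \cite{AH}, because $c$ reduces to $w_2(M)$.

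Given $\phi,\psi\in\mathcal G_0$, form the $Q$-bundle over $S^1\vee S^1$ with these monodromies. The bundles $L$ and $L_i$ extend to its total space, and $\ch\theta_i$ vanishes on the fiber. So $\ch\theta_i$ defines a class in $H^1(S^1\vee S^1;H^{\rm odd}(Q;\Q))$, with twisted coefficients. Applying the invariant functional $\ell$ yields a homomorphism $\pi_1(S^1\vee S^1)\to\Q$. Its value on a loop is $\ind_i$ of the monodromy along that loop. This proves additivity.

An element $\gamma\in\Pi$ identifies $Q_\phi$ with $Q_{\gamma\phi\gamma^{-1}}$. If $\gamma\in W$, it permutes the $\theta_i$ and preserves $\ell$. The involution $\kappa_B$ inverts $L$ and fixes $L_i$, so it preserves both $\theta_i$ and $\ell$.

The involution $\kappa_F$ inverts $L_i$ and fixes $L$. Since the weights are symmetric, it replaces $\theta_i$ by its complex conjugate. It also replaces $c$ by $-c$. These two changes multiply the part of $\iota^*\delta\cup e^{c/2}\hat A(M)$ in degree $2k-1$ by $(-1)^k$. As $\dim M=2(2d+f)-1$, the top degree part is multiplied by $(-1)^f$. This cancels against $\deg\kappa_F=(-1)^f$.
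\end{proof}

\begin{lem}\label{value}
Each $\tau_j\times\id_N$ lies in $\mathcal G_0$, and $\ind_i(\tau_j\times\id_N)=\varepsilon\delta_{ij}$ for a sign $\varepsilon$ independent of $i$ and $j$.
\end{lem}

\begin{proof}
The map $\tau_j$ lifts to a diffeomorphism of $\hat B\times\hat F$ that commutes with $C\times T^{s+1}$, which proves the first claim.

The mapping torus $M_{\tau_j}$ is a tower of projective bundles $p\colon M_{\tau_j}\to B\times S^1$. It is built like $M$, but with $\zeta$ in place of $\xi$ in slot $j$. The bundles $L$, $L_i$ and $T^v$ extend to it in the evident way. Since $e^{c_1(T^v)/2}\hat A(T^v)=\Td(T^v)$, we have, up to a sign that depends only on orientation conventions,
\[
\ind_i(\tau_j\times\id_N)=\big\langle p_*\big(\ch\theta_i\,\Td(T^v)\big)\,\hat A(B),[B\times S^1]\big\rangle.
\]
We use the Riemann--Roch formula for the projectivization of a bundle $E$ of rank $m$ \cite{BH}. It says that the fiber integral of $\ch\mathcal O(k)\Td(T^v)$ equals $\ch E^*$ for $k=1$, equals $1$ for $k=0$, and vanishes for $-m<k<0$. Now
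\[
\theta_i=L_i-\xi+\sum_{k=1}^{n-1}\gamma_kL_i^{-k},
\]
with $\gamma_k$ pulled back from $B$, and $\xi\cong\xi^*$. Hence $p_*(\ch\theta_i\Td(T^v))$ is zero for $i\ne j$, and is $\ch\zeta^*-\ch\xi^*$ for $i=j$. By Lemma~\ref{beta}(iii), the latter is a generator of $H^{4d}(B\times S^1;\Z)$, and it does not depend on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
By Lemma~\ref{rigid}, every diffeomorphism of $Q$ is uniquely a product $\phi\gamma$ with $\phi\in\mathcal G_0$ and $\gamma\in\Pi$. Let $\sigma$ be the component of $\gamma$ in $W$, and set
\[
\chi(\phi\gamma)=(-\varepsilon\ind(\phi),\sigma)\in\Z^s\rtimes W.
\]
This is a homomorphism by Lemma~\ref{add}. It is constant on isotopy classes, hence continuous. Since $e_j$ acts as $\tau_j^{-1}$, Lemma~\ref{value} shows that $\chi$ restricts to the identity of $\Gamma$.
\end{proof}

\section{Homotopy retracts of quotients of tori}\label{retracts}

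Let $\mathcal C$ be the class of homotopy retracts of the spaces $T^s/W$, for all $s$ and all $W\le S_s$. By Theorem~\ref{main}, every member of $\mathcal C$ is a homotopy retract of some $\MM_{K\ge0}(M\times N)$. The class $\mathcal C$ is closed under finite products. It is also closed under symmetric powers, because $SP^m$ is a homotopy functor and $SP^m(T^s/W)=T^{sm}/(W\wr S_m)$.

\begin{lem}\label{spheres}
The class $\mathcal C$ contains $S^k$ and $\C P^k$ for all $k\ge1$.
\end{lem}

\begin{proof}
The circle is $T^1$. For $k\ge2$ let $W\le S_{k+1}$ be the alternating group. The sum of the coordinates makes $T^{k+1}/W$ a bundle over $S^1$ with fiber $T_0/W$, where $T_0$ is the maximal torus of $SU(k+1)$. The quotient $T_0/S_{k+1}$ is a $k$-simplex, the Weyl alcove. Its interior points have trivial stabilizers, and its boundary points are fixed by transpositions. So $T_0/W$ is the double of this simplex, a $k$-sphere.

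The monodromy is induced by a translation of $T_0$, so it has degree one. Hence $T^{k+1}/W\simeq S^k\times S^1$. Finally, $\C P^k=SP^k(S^2)$.
\end{proof}

\begin{lem}\label{EM}
Let $A=\Z$ and $k\ge1$, or let $A=\Z_p$ with $p$ prime and $k\ge3$. Then every map from a finite complex to the Eilenberg--MacLane space $K(A,k)$ factors up to homotopy through a member of $\mathcal C$.
\end{lem}

\begin{proof}
We first find $Y=T^s/W$ such that $A$ is a direct summand of $H_k(Y;\Z)$. For $A=\Z$ take $Y=T^k$. For $A=\Z_p$ it suffices to treat $k=3$, as we may then multiply by a torus. Let $W$ be the cyclic group of order $s=p^2$, permuting the coordinates cyclically.

View $S^1$ as a pointed simplicial set. Then $\Z[S^1]=\Z\oplus\widetilde\Z[S^1]$ and $\Z[T^s/W]=(\Z[S^1]^{\otimes s})_W$. Hence the reduced homology of $(S^1)^{\wedge s}/W$ is a direct summand of $H_*(T^s/W)$; compare \cite{Dol}.

The space $(S^1)^{\wedge s}/W$ is the double suspension of $S^{s-2}/W$, where $S^{s-2}$ is the unit sphere in the hyperplane $\sum x_i=0$. This sphere is simply connected. The elements of $W$ with a fixed point on it are exactly those that do not generate $W$. By Armstrong's theorem \cite{Arm}, $\pi_1(S^{s-2}/W)$ is the quotient of $W$ by these elements, which is $\Z_p$. So $\Z_p$ is a summand of $H_3(T^s/W)$.

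By the Dold--Thom theorem \cite{DT}, $SP^\infty Y\simeq\prod_{j\ge1}K(H_j(Y),j)$. So $K(A,k)$ is a homotopy retract of $SP^\infty Y$. A map from a finite complex to $SP^\infty Y$ lands in some $SP^mY$, and this space belongs to $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{app}]
Part (1) follows from Lemma~\ref{spheres}.

For the other parts, let $\mathcal K$ be a finite product of Eilenberg--MacLane spaces as in Lemma~\ref{EM}. That lemma and Theorem~\ref{main} show that any map from a finite complex to $\mathcal K$ factors up to homotopy through some $\MM=\MM_{K\ge0}(M\times N)$.

For (2), choose finitely many generators of $H^{>0}(X;\Z)$. For each of the finitely many primes $p$ for which $H_*(X;\Z)$ has $p$-torsion, also choose generators of $H^{\ge3}(X;\Z_p)$. These classes define a map $X\to\mathcal K$. Factoring it shows that they are all pulled back from $\MM$. For the remaining primes, every mod $p$ class of $X$ is the reduction of an integral class.

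For (3), let $\mathcal K=\prod_{k\le m}K(A_k,k)$, with a CW structure having finite skeleta, and let $X$ be its $(m+1)$-skeleton. The inclusion $X\to\mathcal K$ is an isomorphism on $\pi_k$ for $k\le m$, and it factors through $\MM$. Hence $A_k$ is a retract of $\pi_k\MM$.
\end{proof}

\end{document}
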